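\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
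\def\fM{\mathfrak{M}}
\def\fS{\mathfrak{S}}
\def\fs{\mathfrak{s}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\ra{\rightarrow}

\begin{document}

\title[Kuranishi equations and Calabi--Yau threefolds]{Polynomial Kuranishi equations and applications to Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a polystable sheaf $F$ on a projective Calabi--Yau threefold, the moduli stack is given by the critical locus of an invariant holomorphic function on $\Ext^1(F,F)$. We show that on every such threefold there is an $F$ for which this function cannot be chosen polynomial, or even rational. In fact, no equivariant choice of coordinates makes the Kuranishi equations polynomial. This can only happen when all stable factors of $F$ are unobstructed: in every other case we construct a rational function. A similar obstruction gives a quiver with a finite potential whose mutation is not right equivalent to any finite potential.
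\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The deformations of a geometric object are cut out by power series on the space of its first-order deformations. Can these series be replaced by polynomials without breaking the symmetries of the object?

This article answers the question for sheaves on Calabi--Yau threefolds, where it concerns the local models of Donaldson--Thomas theory. We work over $\bC$.

\subsection{Sheaves on Calabi--Yau threefolds}

Let $X$ be a smooth projective variety and $F$ a Gieseker polystable sheaf on $X$. The group $G=\Aut(F)$ is reductive and acts on $V=\Ext^1(F,F)$. The {\it Kuranishi space} $\Kur(F)$ is the base of the $G$-equivariant miniversal formal deformation of $F$. It is unique up to equivariant isomorphism \cite{Ri,AHR}, and its tangent space is $V$. Its quotient by $G$ is the formal neighborhood of $F$ in the moduli stack.

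A {\it polynomial model} of $\Kur(F)$ in a representation $V'$ of $G$ is a $G$-stable closed subscheme of $V'$ whose completion at the origin is equivariantly isomorphic to $\Kur(F)$. The question above asks for a polynomial model in $V$.

Polynomial equations usually come from formality or from weights. They are quadratic for polystable sheaves on K3 surfaces, by Budur--Zhang \cite{BZ}. For local systems, Goldman--Millson \cite{GM} found quadratic equations at variations of Hodge structure on compact K\"ahler manifolds, and Kapovich--Millson \cite{KM} found weighted homogeneous ones at local systems with finite monodromy on smooth varieties.

By a {\it Calabi--Yau threefold} we mean a smooth projective threefold with $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. Here $\Kur(F)$ is the critical locus of an invariant function, the {\it Chern--Simons function}, of which there are two descriptions. By Joyce--Song \cite{JS}, it can be taken holomorphic near the origin of $V$, and Toda \cite{To} showed that it is the trace of a convergent potential on the Ext-quiver. By Ben-Bassat--Brav--Bussi--Joyce \cite{BBBJ} and the slice theorem of \cite{AHR}, it can be taken algebraic on an \'etale neighborhood of the origin.

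In some cases one can have both, namely a polynomial on $V$ itself. This holds for certain non-compact toric threefolds by Hua \cite{Hu}, and for potentials with finite-dimensional Jacobi algebra, see Hua--Keller \cite{HK}. To our knowledge, it was not known whether the same is true in general. We show that it fails on every Calabi--Yau threefold.

\begin{theorem}\label{thmA}
Let $X$ be a Calabi--Yau threefold, $L$ a sufficiently high power of an ample line bundle, and $\ell$ an integer sufficiently large in terms of $(X,L)$. Let $E$ be the ideal sheaf of $\ell$ distinct points on a smooth surface $S\in|L|$, viewed as a sheaf on $X$, and let $F=E\oplus E$. Then $E$ is stable and unobstructed, and $\Kur(F)$ has no polynomial model in $\Ext^1(F,F)$.

In particular, $\Kur(F)$ is not equivariantly isomorphic to the formal critical locus of an invariant rational function on $\Ext^1(F,F)$ regular at the origin.
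\end{theorem}

\begin{corollary}\label{corA}
For this stable sheaf $E$, every minimal $A_\infty$ model of $\RHom(E,E)$ has infinitely many products which are non-zero on $\Ext^1(E,E)$.
\end{corollary}

One might expect obstructed sheaves to give worse equations. The opposite is true.

\begin{theorem}\label{thmB}
Let $F$ be a polystable sheaf on a smooth projective variety $X$. Suppose that at least one stable factor of $F$ is obstructed.

(1) $\Kur(F)$ has a polynomial model in $V=\Ext^1(F,F)$.

(2) If $X$ is a Calabi--Yau threefold, then $\Kur(F)$ is equivariantly isomorphic to the formal critical locus of an invariant rational function on $V$ regular at the origin.

For an arbitrary polystable $F$, both statements hold with $V$ replaced by $V\oplus\bC$, where $G$ acts trivially on $\bC$.
\end{theorem}

Thus the example of Theorem \ref{thmA} fails by exactly one variable. We do not decide whether the rational function in (2) can always be taken to be a polynomial.

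\subsection{Mutation of potentials}

The same issue appears in cluster theory. The mutation of a quiver with potential, defined by Derksen--Weyman--Zelevinsky \cite{DWZ}, can turn a finite sum of cycles into an infinite one. This difficulty was pointed out by Nagao \cite[Remark 0.1]{Na}, and it is one of the reasons for the theory of analytic potentials of \cite{HK}. Since a mutation is only defined up to right equivalence, a better choice of coordinates could conceivably restore finiteness. We rule this out.

\begin{theorem}\label{thmC}
There is a quiver with six vertices, without loops or $2$-cycles, and a finite potential on it, whose mutation at one vertex is not right equivalent to any finite potential.
\end{theorem}

\subsection{Strategy}

If the stable factors of $F$ are unobstructed, then the fixed locus of a polynomial model in $V$ is the whole vector space $V^G$. The singularity transversal to this locus varies from point to point, and its moduli are rational functions on $V^G$. So they generate a unirational field. The use of moduli along a singular stratum goes back to Whitney's example of a non-algebraic germ \cite{Wh}. Our germs are algebraic, and the obstruction lies in the birational type of the field of moduli.

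For $F=E\oplus E$, the transversal quadratic equations are the contractions of a $3$-form on the moduli space of $E$. We compute this form with the Atiyah class, in the manner of \cite[Chapter 10]{HL} and \cite{KMM}. The main point is that its contractions at a single point determine $S$ and the $\ell$ points, up to automorphisms of $X$. The field of moduli is therefore the function field of a high symmetric power of a family of surfaces of general type. Such a variety carries pluricanonical forms, by a variant of the fibered power argument of Caporaso--Harris--Mazur \cite{CHM}, Hassett \cite{Ha}, and Abramovich \cite{Ab}.

For Theorem \ref{thmB}, an obstructed factor provides an invariant coordinate along which the Kuranishi space is finite. We replace this coordinate by a primitive element, as in Gabber's presentation lemma \cite{CHK}, and conclude with a Tougeron-type implicit function argument.

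\subsection{Organization}
Section \ref{sec2} recalls slices and defines the field of moduli along the fixed locus. Section \ref{sec3}, the geometric part of the article, studies the sheaves $E$. The results stated above are proved in Section \ref{sec4}.

\section{Equivariant germs}\label{sec2}

\subsection{Slices}\label{subSl}
Let $\fM$ be the stack of coherent sheaves on $X$, and let $F$, $G$, $V$ be as in the introduction.

\begin{theorem}\cite[Theorem 1.1]{AHR}\label{thmSl}
There exist an affine $G$-scheme $Z$ of finite type, a fixed point $z\in Z$, and an \'etale morphism $[Z/G]\ra\fM$ which sends $z$ to $F$ and induces the identity on stabilizers at $z$.
\end{theorem}

We call $(Z,z)$ a {\it slice}. Its completion at $z$ is $\Kur(F)$. More generally, suppose that a fixed point $z'$ maps to a sheaf $F'$ with $\Aut(F')=G$. Then $Z$ is miniversal at $z'$, so $T_{z'}Z=\Ext^1(F',F')$. By the usual description of the primary obstruction, the quadrics in the ideal of the tangent cone of $Z$ at $z'$ are the linear combinations of the components of the Yoneda square
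\begin{equation}\label{eqY}
\Ext^1(F',F')\ra\Ext^2(F',F'),\qquad v\mapsto v\circ v.
\end{equation}

\subsection{Fields of moduli}\label{subFM}
Let $K$ be a field containing $\bC$, let $D$ be a $K$-vector space of dimension $d$, and let $P\subset\bigwedge^2D$ be a subspace. A basis of $D$ turns $P$ into a $K$-point of a Grassmannian $\mathbb{G}$ of subspaces of $\bigwedge^2\bC^d$. Let $\Sigma\subset\mathbb{G}$ be the closure of the image of the orbit map
$$
\GL_d\times_\bC\Spec K\ra\mathbb{G}.
$$
It is an irreducible complex $\GL_d$-variety. An invariant rational function on $\Sigma$ pulls back to a translation invariant rational function on $\GL_{d,K}$, that is, to an element of $K$.

\begin{definition}
The {\it field of moduli} of $(D,P)$ is the subfield $\bC(\Sigma)^{\GL_d}\subset K$.
\end{definition}

This field does not depend on the basis, and it does not change when $K$ is extended.

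\subsection{Quadrics transversal to the fixed locus}\label{subQ}
In this subsection $G=\GL_2$, and $\fs=\mathfrak{sl}_2$ is the adjoint representation, which we identify with its dual. Let $Z$ be an affine $G$-scheme of finite type with a fixed point $z$. Assume that the fixed scheme $Z^G$ is smooth at $z$, and that $T_zZ$ is a sum of copies of $\bC$ and $\fs$.

Let $J$ be the ideal of $Z^G$, and set
$$
N=J/J^2,\qquad Q=\ker\big(\Sym^2N\ra J^2/J^3\big).
$$
These are coherent sheaves on $Z^G$ with a linear action of $G$. Let $K$ be the function field of the component of $Z^G$ through $z$. The fiber of $N$ at $z$ is a sum of copies of $\fs$, so $N\otimes K=D\otimes\fs$ for a $K$-vector space $D$. In the decomposition
$$
\Sym^2(D\otimes\fs)=\big(\Sym^2D\otimes\Sym^2\fs\big)\oplus\big({\textstyle\bigwedge^2}D\otimes{\textstyle\bigwedge^2}\fs\big),
$$
the second summand is the $\fs$-isotypic part. Hence the $\fs$-isotypic part of $Q\otimes K$ is $P\otimes\bigwedge^2\fs$ for a unique subspace $P\subset\bigwedge^2D$. We write $\bF(Z,z)\subset K$ for the field of moduli of $(D,P)$.

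\begin{proposition}\label{propUni}
Suppose that the completion of $Z$ at $z$ has a polynomial model in a representation $V'$ with $\dim (V')^G=\dim_zZ^G$. Then $\bF(Z,z)$ embeds over $\bC$ in the purely transcendental field $\bC((V')^G)$.
\end{proposition}

\begin{proof}
Let $R=\widehat{\cO}_{Z,z}$. The ideal $JR$ is generated by the elements $gr-r$ with $g\in G$ and $r\in R$, so it depends only on $R$ with its $G$-action. Let $\widehat K$ be the fraction field of the regular ring $R/JR$. Since completion is flat, the pair $(D,P)\otimes_K\widehat K$ is obtained by applying the construction above to $R$ and $JR$. Thus the subfield $\bF(Z,z)\subset\widehat K$ depends only on $R$ with its $G$-action.

Let $Z'\subset V'$ be the polynomial model. Its fixed scheme $Z'\cap(V')^G$ has dimension $\dim(V')^G$ at the origin, so it is all of $(V')^G$. Therefore $\bF(Z,z)\cong\bF(Z',0)\subset\bC((V')^G)$.
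\end{proof}

The sheaf $Q$ can be computed at closed points.

\begin{lemma}\label{lemCone}
Let $z'$ be a general point of the component of $Z^G$ through $z$. Then the fiber of $Q$ at $z'$ is the space of quadrics in the ideal of the tangent cone of $Z$ at $z'$.
\end{lemma}

\begin{proof}
Near $z'$, the scheme $Z^G$ is smooth, and all $J^k/J^{k+1}$ are free over it by generic freeness. That is, $Z$ is normally flat along $Z^G$. By \cite[Chapter II, \S1]{Hi}, the associated graded ring of $\cO_{Z,z'}$ is then a polynomial ring over $(\gr_J\cO_Z)\otimes\bC(z')$, with variables the local coordinates of $Z^G$. So the two graded rings have the same quadratic relations. By freeness, those of the second ring form the fiber of $Q$.
\end{proof}

\section{Points on surfaces in a Calabi--Yau threefold}\label{sec3}

In this section $X$ is a Calabi--Yau threefold with volume form $\Omega$. By Serre duality and Hodge symmetry, $H^0(X,T_X)=H^0(X,\Omega^2_X)=0$. We fix a very ample line bundle $L$ with
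$$
H^i(X,T_X\otimes L^{-k})=0\qquad\text{for all }i\le2\text{ and }k\ge1.
$$
Every sufficiently high power of an ample line bundle has this property. Let $\Gamma$ be the group of automorphisms $\gamma$ of $X$ with $\gamma^*L\cong L$. It is a linear algebraic group with zero Lie algebra, so it is finite. It acts faithfully on $|L|\cong\bP^n$.

\subsection{The moduli space}
Let $M$ be the variety of tuples $m=(S,x_1,\ldots,x_\ell)$, where $S\in|L|$ is smooth and the $x_j$ are distinct points of $S$. It is smooth and irreducible, of dimension
$$
d=n+2\ell,
$$
and $\Gamma\times\fS_\ell$ acts on it. Let $E_m$ be the ideal sheaf of $\{x_1,\ldots,x_\ell\}$ in $S$, pushed forward to $X$. It is torsion free of rank one on an integral surface, so it is stable for every polarization.

\begin{lemma}\label{lemMod}
The map $m\mapsto E_m$ identifies $M/\fS_\ell$ with an open subscheme of the moduli space of stable sheaves. In particular, $E_m$ is unobstructed and $\Ext^1(E_m,E_m)=T_mM$.
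\end{lemma}

\begin{proof}
Write $I$ for the ideal sheaf on $S$. There is an exact sequence
$$
0\ra\Ext^1_S(I,I)\ra\Ext^1_X(E_m,E_m)\ra\Hom_S(I,I\otimes L)=H^0(S,L).
$$
The last space has dimension $n$, since $H^1(X,\cO_X)=0$. On $S$ we have $\chi(I,I)=\chi(\cO_S)-2\ell$, $\Hom(I,I)=\bC$, and $\Ext^2(I,I)=H^0(S,\omega_S)^*$. Since $H^1(S,\cO_S)=0$, it follows that $\dim\Ext^1_S(I,I)=2\ell$. So the tangent space of the moduli space at $E_m$ has dimension at most $d$.

The sheaf $E_m$ determines $S$ and the set of points, so $M/\fS_\ell$ maps injectively to the moduli space. Hence the moduli space is smooth of dimension $d$ along the image. An injective morphism between smooth complex varieties of the same dimension is an open immersion.
\end{proof}

\subsection{The Yoneda product}
Since $E_m$ is unobstructed, $u\circ u=0$ for all $u\in\Ext^1(E_m,E_m)$. So the Yoneda product on $T_mM$ is alternating, and
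$$
\tau_m(u,v,w)=\int_X\Omega\wedge\tr(u\circ v\circ w)
$$
is an alternating $3$-form. By Serre duality, the components of the Yoneda product $\bigwedge^2T_mM\ra\Ext^2(E_m,E_m)$ span the space
$$
P_m=\{\iota_w\tau_m\mid w\in T_mM\}\subset{\textstyle\bigwedge^2}T_m^*M.
$$

\begin{lemma}\label{lemTau}
There is a constant $c\ne0$ such that $\tau=c\sum_jx_j^*\Omega$, where $x_j:M\ra X$ is the $j$-th point.
\end{lemma}

\begin{proof}
For a flat family $\mathcal{F}$ of sheaves on $X$ over a smooth base $T$, take the image of $\mathrm{ch}_3(\mathcal{F})$ under
$$
H^3(X\times T,\Omega^3_{X\times T})\ra H^0(T,\Omega^3_T)\otimes H^3(X,\cO_X),
$$
and pair it with $\Omega$. This gives a $3$-form $\theta(\mathcal{F})$ on $T$, additive in exact sequences and compatible with pullback. The Chern character is the trace of the exponential of the Atiyah class, and the component of the Atiyah class along $T$ is the Kodaira--Spencer map $\kappa$, see \cite[\S10.1]{HL}. Hence, up to a universal non-zero constant, $\theta(\mathcal{F})$ is the alternation of $\int_X\Omega\wedge\tr(\kappa u\circ\kappa v\circ\kappa w)$.

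Let $\mathcal{S}\subset X\times M$ be the universal surface, and $\Delta_j\subset X\times M$ the graph of $x_j$. The family of the $E_m$ has class
$$
[\cO]-[\cO(-\mathcal{S})]-\sum_j[\cO_{\Delta_j}].
$$
The two line bundles contribute zero, since their Kodaira--Spencer maps take values in $H^1(X,\cO_X)=0$. The family $\cO_{\Delta_j}$ is the pullback by $x_j$ of the family of skyscraper sheaves parametrized by $X$. The form attached to the latter is a constant multiple of $\Omega$. It is non-zero because $\Ext^*(\cO_x,\cO_x)=\bigwedge^*T_xX$ as algebras, and the trace $\Ext^3(\cO_x,\cO_x)\ra H^3(X,\cO_X)$ is an isomorphism by Serre duality.
\end{proof}

\subsection{Reconstruction}
Choose $e\ge1$ such that $X$ is cut out by forms of degree $e$ in the embedding given by $L$. Assume from now on that $\ell>h^0(S,L^e)$. Let $M^\circ\subset M$ be the dense open set on which no non-zero section of $L^e|_S$ vanishes at $\ell-1$ of the points. For $m\in M^\circ$, two properties follow:
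\begin{itemize}
\item[(a)] a non-zero $u\in H^0(S,L)$ is non-zero at two or more of the $x_j$;
\item[(b)] in the embedding $S\subset\bP^{n-1}$ given by $H^0(S,L)$, the surface $S$ is the intersection of the hypersurfaces of degree $e$ through all the $x_j$.
\end{itemize}

\begin{lemma}\label{lemConf}
For $m\in M^\circ$ we have $\dim P_m=d$. Let $m'=(S',x'_1,\ldots,x'_\ell)$ also lie in $M^\circ$, and suppose that a linear isomorphism $T^*_mM\ra T^*_{m'}M$ carries $P_m$ to $P_{m'}$. Then there is an isomorphism $S\ra S'$ carrying the set $\{x_j\}$ to the set $\{x'_j\}$.
\end{lemma}

\begin{proof}
Let $s$ be an equation of $S$. Put $U=H^0(S,L)$ and $T_j=T_{x_j}S$. Trivialize $L$ at each $x_j$, and let $a_j\in U^*$ be evaluation at $x_j$. The $a_j$ span $U^*$ by (a), and no two are proportional because $L$ is very ample. We have
$$
T_mM=\Big\{(u,v_1,\ldots,v_\ell)\in U\oplus\bigoplus_jT_{x_j}X\ \Big|\ a_j(u)+ds(v_j)=0\text{ for all }j\Big\}.
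$$
Choose $\nu_j\in T_{x_j}X$ with $ds(\nu_j)=-1$, and write $v_j=a_j(u)\nu_j+w_j$ with $w_j\in T_j$. This identifies $T_mM$ with $U\oplus\bigoplus_jT_j$. By Lemma \ref{lemTau},
$$
\tau_m=\sum_ja_j\wedge\sigma_j,\qquad0\ne\sigma_j\in{\textstyle\bigwedge^2}T_j^*.
$$
So $P_m$ consists of the $2$-forms
$$
\beta=\sum_ja_j(u)\,\sigma_j+\sum_ja_j\wedge\phi_j,\qquad u\in U,\ \phi_j\in T_j^*.
$$
Here $\beta$ determines $u$ and the $\phi_j$, so $\dim P_m=d$.

Suppose that $\beta$ has rank at most two. Its restriction to $\bigoplus_jT_j$ has rank twice the number of $j$ with $a_j(u)\ne0$. By (a), this forces $u=0$. The rank of $\beta$ is then twice the dimension of the span of $\{a_j\mid\phi_j\ne0\}$, so at most one $\phi_j$ is non-zero. Thus the forms of rank at most two in $P_m$ make up the union of the $\ell$ planes $a_j\wedge T_j^*$.

Up to a scalar, $a_j$ is the only linear form dividing every element of the $j$-th plane. Hence $P_m$ determines the set of lines $\bC a_j\subset T_m^*M$, and with it their span $U^*$. The given isomorphism therefore restricts to an isomorphism $H^0(S,L)^*\ra H^0(S',L)^*$ whose projectivization carries $\{x_j\}$ to $\{x'_j\}$. By (b), it carries $S$ to $S'$.
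\end{proof}

The next lemma is a Lefschetz-type extension statement.

\begin{lemma}\label{lemExt}
Every isomorphism $g:S\ra S'$ between smooth members of $|L|$ is the restriction of an element of $\Gamma$.
\end{lemma}

\begin{proof}
By adjunction, $L$ restricts to the canonical bundle on both surfaces, so $g^*(L|_{S'})\cong L|_S$. Let $\widehat X$ be the formal completion of $X$ along $S$. The successive obstructions to extending $g:S\ra X$ to a morphism $\hat g:\widehat X\ra X$ lie in the groups $H^1(S',T_X\otimes L^{-k})$ with $k\ge1$. These vanish, since $H^1(X,T_X\otimes L^{-k})=H^2(X,T_X\otimes L^{-k-1})=0$. So $\hat g$ exists.

By Kodaira vanishing, $H^1(S,L^{-k})=0$ for $k\ge1$. Hence the isomorphism of line bundles on $S$ extends to $\hat g^*L\cong L|_{\widehat X}$. Kodaira vanishing on $X$ gives $H^0(\widehat X,L^j)=H^0(X,L^j)$ for all $j$. So $\hat g^*$ is an endomorphism of the graded ring $\bigoplus_jH^0(X,L^j)$. Its degree one part defines a rational map $\gamma:X\dashrightarrow X$, given by linear forms, which is regular along $S$ and restricts to $g$.

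Let $s$ and $s'$ be equations of $S$ and $S'$. Then $\hat g^*s'=\lambda s$ for some $\lambda\in\bC$, and $\hat g^*$ induces an isomorphism $H^0(X,L)/\bC s'\ra H^0(X,L)/\bC s$. If $\lambda=0$, then $\gamma$ is a dominant rational map from $X$ to $S'$. This is impossible, since $S'$ has non-zero holomorphic $2$-forms and $X$ has none. So $\lambda\ne0$, and $\gamma$ is a projective automorphism of $X$.
\end{proof}

Conversely, an element of $\Gamma\times\fS_\ell$ sending $m$ to $m'$ induces an isomorphism of Yoneda algebras. Together with the two lemmas, this gives:

\begin{proposition}\label{propTor}
For $m,m'\in M^\circ$, the pairs $(T^*_mM,P_m)$ and $(T^*_{m'}M,P_{m'})$ are isomorphic if and only if $m$ and $m'$ lie in the same orbit of $\Gamma\times\fS_\ell$.
\end{proposition}

\subsection{Symmetric powers of a family of surfaces}
The following adapts the argument of \cite{CHM,Ha,Ab} from ordered to unordered points. We write $Y^\ell$ for the $\ell$-th fibered power of a family $Y$ over its base.

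\begin{proposition}\label{propSym}
Let $Y\ra B$ be a smooth projective family of surfaces of general type, of maximal variation, over a smooth quasi-projective variety. For all $\ell\gg0$, a smooth projective model of $Y^\ell/\fS_\ell$ has a non-zero pluricanonical form.
\end{proposition}

\begin{proof}
Let $\bar B$ be a smooth projective compactification of $B$, with an ample line bundle $A$. We use two known results.

The first is weak semistable reduction \cite[Theorem 0.3 and \S6]{AK}. It provides a generically finite surjection $\pi:B_1\ra\bar B$ from a smooth projective variety, and a flat projective morphism $f:Y_1\ra B_1$ birational to the pullback of $Y$, such that every $Y_1^\ell$ is irreducible with Gorenstein canonical singularities.

The second is the theorem of Koll\'ar \cite{Ko}: for a family of varieties of general type with maximal variation, $f_*\omega_{Y_1/B_1}^r$ is big for some $r>0$. These direct images are reflexive, because $f$ is flat and $Y_1$ is normal. So, after replacing $r$ by a multiple, there is a non-zero section
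$$
\sigma\in H^0\big(Y_1,\omega^r_{Y_1/B_1}\otimes f^*\pi^*A^{-1}\big).
$$

Choose an effective divisor $\Delta$ on $\bar B$ whose complement $B^\circ$ lies in $B$, and such that $\pi$ is finite \'etale over $B^\circ$. None of these choices depends on $\ell$. For $\ell\gg0$ there is a non-zero section $\eta$ of $\omega_{\bar B}^r\otimes A^\ell(-r\Delta)$. Then
$$
\psi_1=\sigma^{\boxtimes\ell}\cdot\pi^*\eta
$$
is a non-zero $\fS_\ell$-invariant $r$-canonical form on $Y_1^\ell$. If $h$ is a local equation of $\Delta$, then $\psi_1/h^r$ is regular. Since the singularities are canonical, it is also regular on any smooth model proper over $B_1$.

Let $\psi$ be the norm of $\psi_1$ with respect to $\pi$. It is a non-zero $\fS_\ell$-invariant rational $k$-canonical form on $Y^\ell$, where $k=r\deg\pi$, and it is regular over $B^\circ$. Let $W\ra\bar B$ be a smooth projective model of $Y^\ell/\fS_\ell$, and view $\psi$ as a rational form on $W$. We claim that it is regular.

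The fibers of $Y$ are surfaces, so the stabilizers of $\fS_\ell$ act on the tangent spaces of $Y^\ell$ with determinant one. Hence the quotient map is \'etale in codimension one, and the quotient has Gorenstein canonical singularities. It follows that $\psi$ is regular on the part of $W$ over $B^\circ$.

It remains to consider a prime divisor $C\subset W$ mapping into $\Delta$. Take a Galois closure of $\pi$. On a smooth model of the corresponding pullback of $Y^\ell$, the form $\psi/h^k$ is the product of the conjugates of $\psi_1/h^r$, so it is regular there. If $\epsilon$ is the ramification index of a divisor above $C$, the Hurwitz formula gives
$$
\epsilon\cdot\mathrm{ord}_C(\psi/h^k)+k(\epsilon-1)\ge0.
$$
So $\mathrm{ord}_C(\psi/h^k)>-k$. Since $h$ vanishes on $C$, the form $\psi$ is regular along $C$.
\end{proof}

\begin{corollary}\label{corNU}
For $\ell\gg0$, the variety $M/(\Gamma\times\fS_\ell)$ is not unirational.
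\end{corollary}

\begin{proof}
The smooth members of $|L|$ with trivial stabilizer in $\Gamma$ form a dense open set. Let $B$ be its quotient by $\Gamma$, and let $Y\ra B$ be the quotient of the universal surface. The fibers have ample canonical bundle, and by Lemma \ref{lemExt} no two are isomorphic. So the family has maximal variation. Since $M/(\Gamma\times\fS_\ell)$ is birational to $Y^\ell/\fS_\ell$, Proposition \ref{propSym} applies.
\end{proof}

\begin{remark}
If $\Gamma$ preserves $\Omega$, as it does for a general quintic, there is a shorter argument in the style of Mumford \cite{Mu}. The form $\sum_jx_j^*\Omega$ is invariant, and it descends to a non-zero holomorphic $3$-form on a smooth projective model of the quotient. In this case every $\ell>h^0(S,L^e)$ works.
\end{remark}

\section{Polynomial models}\label{sec4}

\subsection{Proof of Theorem \ref{thmA}}
We keep the notation of Section \ref{sec3}. By Lemma \ref{lemMod}, $E$ is stable and unobstructed. We have $F=E\otimes\bC^2$, $G=\GL_2$, and
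$$
V=\Ext^1(E,E)\otimes(\bC\oplus\fs),\qquad\dim V^G=d.
$$
Let $(Z,z)$ be a slice at $F$.

We first describe the fixed locus. Over $Z^G$ the universal sheaf splits into isotypic components. Near $z$ only the standard representation occurs, so the family is $\mathcal{E}\otimes\bC^2$ for a flat deformation $\mathcal{E}$ of $E$. By Lemma \ref{lemMod}, this defines a morphism $Z_0\ra M/\fS_\ell$ on every small enough open neighborhood $Z_0$ of $z$ in $Z^G$.

This morphism is dominant. Indeed, the complement of $Z^G\setminus Z_0$ in $Z$ has open image in $\fM$. The image therefore contains $E_m\otimes\bC^2$ for general $m\in M$. \'Etale morphisms preserve the dimension of stabilizers, so a point above such a sheaf is fixed by $G$, and thus lies in $Z_0$. As $Z_0$ was arbitrary, $\dim_zZ^G\ge d$. Since $T_zZ^G=V^G$, the scheme $Z^G$ is smooth of dimension $d$ at $z$. So the assumptions of \ref{subQ} hold, and we may take $Z_0$ irreducible.

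Next we compute $\bF(Z,z)$. Let $z'\in Z_0$ be general, corresponding to $E_m\otimes\bC^2$ with $m\in M^\circ$. Fix a basis $e_1,e_2,e_3$ of $\fs$, and write a tangent vector at $z'$ as $v=u_0\otimes1+\sum_iu_i\otimes e_i$ with $u_i\in T_mM$. The Yoneda product on $T_mM$ is alternating, so
$$
v\circ v=\sum_{1\le i<j\le3}(u_i\circ u_j)\otimes[e_i,e_j].
$$
The bracket $\bigwedge^2\fs\ra\fs$ is an isomorphism. By (\ref{eqY}) and Lemma \ref{lemCone}, the fibers of $N$ and $Q$ at $z'$ are therefore $T_m^*M\otimes\fs$ and $P_m\otimes\bigwedge^2\fs$. Hence the variety $\Sigma$ of \ref{subFM} is the closure of the union of the $\GL_d$-orbits of the $P_m$ for $m\in M^\circ$.

By Rosenlicht's theorem, a dense invariant open subset of $\Sigma$ has a geometric quotient, whose function field is $\bF(Z,z)$. The assignment $m\mapsto P_m$ defines a dominant rational map from $M/(\Gamma\times\fS_\ell)$ to this quotient. By Proposition \ref{propTor} it is generically injective, hence birational. Thus
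$$
\bF(Z,z)\cong\bC(M)^{\Gamma\times\fS_\ell}.
$$
By Corollary \ref{corNU}, this field does not embed in a purely transcendental extension of $\bC$. By Proposition \ref{propUni}, there is no polynomial model in $V$.

Finally, if $f$ is an invariant rational function regular at the origin, then the scheme-theoretic closure of its critical locus is a $G$-stable closed subscheme of $V$. So the last assertion follows from the first. \hfill$\Box$

\begin{remark}
The proof excludes polynomial models in every representation $V'$ with $\dim(V')^G=d$. So adding variables without $G$-invariants does not help.
\end{remark}

\subsection{Proof of Corollary \ref{corA}}
Let $(m_k)_{k\ge2}$ be a minimal $A_\infty$ model of $\RHom(E,E)$. Tensoring with the algebra of $2\times2$ matrices gives a $G$-equivariant minimal model of $\RHom(F,F)$. The Maurer--Cartan equation $\sum_km_k(v,\ldots,v)=0$ then defines $\Kur(F)$ equivariantly in the completion of $V$, see \cite[\S4]{To}. If only finitely many $m_k$ were non-zero on $\Ext^1(E,E)$, this equation would define a polynomial model. \hfill$\Box$

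\subsection{Changing one coordinate}
Let $V$ be any representation of a reductive group $G$. Let $(O,\fn)$ be the henselization of $\bC[V]^G$ at the origin, and put
$$
\mathcal{A}=\bC[V]\otimes_{\bC[V]^G}O.
$$
Then $\mathcal{A}^G=O$, and elements of $\mathcal{A}$ define functions on the completion $\widehat V$.

Suppose given an invariant decomposition $V=V_1\oplus\bC$, with $G$ acting trivially on the line $\bC$. Let $t$ be the coordinate on this line, and let $(A,\fm)$ be the localization of $\bC[V_1]^G$ at the origin. Then $O$ is the henselization of $A[t]_{(\fm,t)}$, and reduction modulo $\fm$ is restriction to the line.

\begin{lemma}\label{lemPrim}
Let $h\in\fn$ be non-zero modulo $\fm O$, and let $c_1,\ldots,c_k\in O$. Then there exist $s\in O$ with $s\equiv t$ modulo $\fn^2$, and $r_1,\ldots,r_k\in A[T]_{(\fm,T)}$, such that $r_i(s)\equiv c_i$ modulo $h$ for all $i$.
\end{lemma}

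\begin{proof}
Choose a local, essentially \'etale $A[t]_{(\fm,t)}$-subalgebra $O'\subset O$ containing $h$ and the $c_i$. The local ring $C=O'/(h)$ is essentially of finite type over $A$, and $C/\fm C$ has finite length. By Zariski's main theorem, $C$ is the localization of a finite $A$-algebra $\bar C$ at a maximal ideal $\mathfrak{p}$.

Choose $\bar s\in\bar C$ congruent to $t$ modulo $\mathfrak{p}^2C$, and to $1$ modulo the other maximal ideals of $\bar C$. Map $A[T]$ to $\bar C$ by $T\mapsto\bar s$. Then $\mathfrak{p}$ is the only prime over $(\fm,T)$, so $C$ is finite over $A[T]_{(\fm,T)}$. The maximal ideal of $C$ is generated by $\fm$ and $\bar s$. By Nakayama's lemma, $A[T]_{(\fm,T)}\ra C$ is surjective. Take for $s$ a lift of $\bar s$ to $O'$ which is congruent to $t$ modulo $\fn^2$.
\end{proof}

For such an $s$, the map $(v_1,t)\mapsto(v_1,s)$ is an equivariant automorphism of $\widehat V$.

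\begin{proposition}\label{propPos}
(1) Let $I\subset\mathcal{A}$ be a $G$-stable ideal which vanishes at the origin but not on $V^G$. After an equivariant automorphism of $\widehat V$, the ideal generated by $I$ has polynomial generators.

(2) Let $f\in\fn$ have a critical point at the origin, and suppose that $f$ does not vanish on $V^G$. After an equivariant automorphism of $\widehat V$, the function $f$ is rational.
\end{proposition}

\begin{proof}
(1) By the Reynolds operator, $I$ contains an invariant $h$ which does not vanish on $V^G$. Choose the decomposition $V=V_1\oplus\bC$ so that $h$ does not vanish on the line. Write a finite set of generators of $I$ as $\sum_jc_{ij}p_j$, with $c_{ij}\in O$ and $p_j\in\bC[V_1]$.

Apply Lemma \ref{lemPrim} to $h^2$ and to the elements $h$ and $c_{ij}$. We obtain $s$, $r$, and $r_{ij}$ with $r(s)\equiv h$ and $r_{ij}(s)\equiv c_{ij}$ modulo $h^2$. Then $r(s)$ is a unit times $h$. So $I$ is generated by $r(s)$ and the elements $\sum_jr_{ij}(s)p_j$. After clearing denominators, these are polynomials in the coordinates $(v_1,s)$.

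(2) Choose the decomposition so that $f$ does not vanish on the line. Then $f_t=\partial f/\partial t$ lies in $\fn$ and is non-zero modulo $\fm O$. Lemma \ref{lemPrim}, applied to $h=tf_t^2$, gives $s$, $r$, and $w\in O$ with
$$
r(s)=f+tf_t^2w.
$$
In $\widehat A[[t,T]]$ write $f(t+T)=f+f_tT+T^2\rho(t,T)$. By Hensel's lemma, the equation
$$
\varepsilon+\varepsilon^2\rho(t,f_t\varepsilon)=tw
$$
has a solution $\varepsilon$ in the maximal ideal of $\widehat A[[t]]$. It satisfies $f(t+f_t\varepsilon)=r(s)$. Both $t+f_t\varepsilon$ and $s$ are invariant and agree with $t$ to first order. So $f$ differs from the invariant rational function $r(t)$ by an equivariant automorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $(Z,z)$ be a slice at $F$. Embed $Z$ equivariantly in a representation $V\oplus V_2$, with $z$ at the origin and tangent space $V$. By reductivity, the ideal of $Z$ contains a copy of $V_2^*$ whose linear parts are the coordinates on $V_2$. Its zero scheme $\widetilde Z\supset Z$ is smooth at $z$, and the projection $\widetilde Z\ra V$ is \'etale there. By Luna's fundamental lemma \cite{Lu}, after shrinking to an invariant affine neighborhood, $\widetilde Z$ is the pullback of an \'etale neighborhood of the origin in $V/\!/G$. Hence regular functions on $\widetilde Z$ give elements of $\mathcal{A}$, and $\Kur(F)\subset\widehat V$ is defined by a $G$-stable ideal $I\subset\mathcal{A}$.

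Write $F=\bigoplus_iE_i\otimes\bC^{n_i}$ with the $E_i$ stable and distinct, so that $V^G=\bigoplus_i\Ext^1(E_i,E_i)$. Suppose that $I$ vanishes on $V^G$. The isotypic components of the universal sheaf over the completion of $V^G$ then give a deformation of each $E_i$ over a smooth base, with surjective Kodaira--Spencer map. So all $E_i$ are unobstructed, contrary to the hypothesis. Thus Proposition \ref{propPos}~(1) applies. In the new coordinates, the polynomials vanishing on $\Kur(F)$ form a $G$-stable ideal and define a polynomial model. This proves (1).

Let $X$ be a Calabi--Yau threefold. By \cite{BBBJ}, the stack $\fM$ has a d-critical structure. Its pullback to $Z$ is an invariant element of $\cO(\widetilde Z)/I_Z^2$, where $I_Z$ is the ideal of $Z$. Lift it to an invariant function $f$ on $\widetilde Z$, which vanishes at $z$. Since $\dim\widetilde Z=\dim T_zZ$, we have $Z=\Crit(f)$ near $z$, by \cite[Proposition 2.7]{Jo}.

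The differential of $f$ at a point of $V^G$ is invariant, so it is determined by its restriction to $V^G$. If $f$ vanished on $V^G$, then $V^G$ would lie in $\Crit(f)$, which we have just excluded. So Proposition \ref{propPos}~(2) applies and proves (2).

For an arbitrary polystable $F$, let $t$ be the last coordinate on $V\oplus\bC$. Apply Proposition \ref{propPos} to the ideal $(I,t)$ and to the function $f+t^2$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmC}}
We compose paths from left to right. Take the quiver with vertices $0,\ldots,5$ and arrows
\begin{gather*}
x_1,u:1\ra2,\qquad x_2:2\ra3,\qquad x_3:3\ra1,\\
\alpha:2\ra0,\qquad\beta:0\ra1,\\
a_1,a_2:1\ra4,\qquad b:4\ra5,\qquad c:5\ra1.
\end{gather*}
Consider the cycles $x=x_1x_2x_3$, $y=ux_2x_3$, $p=a_1bc$, and $q=a_2bc$ at the vertex $1$. Define
\begin{gather*}
\Psi(x,y,p,q)=p\,q^2\,(p-q)^3\,(p-xq)^4\,(p-yq)^5,\\
W=\alpha\beta\,(u-x^2x_1-yu)+\Psi.
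\end{gather*}

We mutate at the vertex $0$, following \cite[\S5]{DWZ}. The first step replaces $\alpha$ and $\beta$ by arrows $\alpha^*:0\ra2$, $\beta^*:1\ra0$, and $v:2\ra1$. It replaces $W$ by
$$
vu'+\Psi,\qquad\text{where}\quad u'=u-x^2x_1-yu+\beta^*\alpha^*.
$$
In the completed path algebra we may use $u'$ as a generator in place of $u$. Up to cyclic equivalence, we can then write $\Psi=\Psi_0+\Theta u'$, where $\Psi_0$ does not involve $u'$, and neither $\Psi_0$ nor $\Theta$ involves $v$. With $v'=v+\Theta$, the potential becomes $v'u'+\Psi_0$. By the splitting theorem \cite[Theorem 4.6]{DWZ}, the mutation is $\Psi_0$, on the quiver obtained by deleting $u'$ and $v'$.

Suppose that a right equivalence $\varphi$ carries $\Psi_0$ to a finite potential $W'$. Since $\varphi$ fixes the vertices, we may set to zero all paths through the vertex $0$. Every remaining cycle passes through the vertex $1$, and the cycles based there form the algebra $\bC\langle\!\langle x,p,q\rangle\!\rangle$. Pass to its abelianization $\bC[[x,p,q]]$. There $W'$ becomes a polynomial, and $\Psi_0$ becomes $\Psi(x,y(x),p,q)$, where $y(x)=x^3+\cdots$ is the power series solution of
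\begin{equation}\label{eqEll}
y=x^3+y^2.
\end{equation}

The induced automorphism $\varphi$ of $\bC[[x,p,q]]$ preserves the ideal $(p,q)$, which is the image of the cycles through the vertex $4$. So $\varphi(x)\equiv\xi(x)$ modulo $(p,q)$ for a series $\xi$ of order one, and $\varphi$ acts on $p,q$ modulo $(p,q)^2$ by a matrix in $\GL_2(\bC[[x]])$.

The part of $W'$ of degree $15$ in $p,q$ is therefore a binary form with coefficients in $\bC[x]$, linearly equivalent over $\bC((x))$ to $\Psi(\xi,y(\xi),p,q)$. The latter has the five distinct roots $0,\infty,1,\xi,y(\xi)$, with multiplicities $1,2,3,4,5$. Since the multiplicities are different, each root of the former is defined over $\bC(x)$. Hence so are the cross-ratios $\xi$ and $y(\xi)$. This gives a non-constant rational map from $\bP^1$ to the elliptic curve (\ref{eqEll}), which is impossible. \hfill$\Box$

\end{document}
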